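\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lr}{\ell_R}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Fix}{Fix}

\title[Sliding hyperplanes]{Bounding affine reflection length\\ by
  sliding hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  McCammond and Petersen proved that the maximum reflection length in
  an affine Coxeter group acting naturally, faithfully and cocompactly
  on $\R^n$ is $2n$. We give a short proof in which the hyperplanes of
  a factorization are allowed to slide parallel to themselves. Sliding
  through integer positions gives the upper bound. Sliding through
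  real positions reduces its optimality to the rank--nullity theorem.
\end{abstract}
\maketitle

The reflection length $\lr(w)$ of an element $w$ of a Coxeter group is
the least number of factors in an expression for $w$ as a product of
reflections. For finite Weyl groups Carter identified it with the
codimension of the fixed space of $w$ \cite{Carter72}. For affine
groups McCammond and Petersen showed that it is still bounded, and
they found its maximum \cite[Theorem~A]{MP11}.

\begin{mainthm}[Maximum reflection length]\label{main:affine}
  Let $W$ be an affine Coxeter group whose natural action on $\R^n$ is
  faithful and cocompact. Then $\lr(w)\leq 2n$ for all $w\in W$, and
  equality holds for some $w\in W$.
\end{mainthm}

The theorem also follows from the later formula for $\lr$ due to
Lewis, McCammond, Petersen and Schwer \cite{LMPS19}. Here we prove it
directly from two textbook facts about finite root systems. The main
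simplification is that optimality becomes a count of parameters.
Suppose that a translation in a generic direction is a product of $m$
reflections, and slide each of the $m$ hyperplanes parallel to itself.
The product remains a translation and every translation of $\R^n$
arises, which accounts for $n$ of the $m$ parameters. Sliding all the
hyperplanes until they pass through any one point makes the product
trivial, which accounts for $n$ more. Thus $m\geq 2n$.

Section~\ref{sec:affine} fixes notation and treats the finite group,
Section~\ref{sec:slide} describes the effect of sliding, and
Section~\ref{sec:bounds} proves Theorem~\ref{main:affine}. The last
section, which is not needed for the theorem, applies the same count
to elements other than translations.

\section{Affine Coxeter groups}\label{sec:affine}

Our reference for root systems is \cite{Humphreys90}. As in
\cite[Section~2]{MP11}, the groups in Theorem~\ref{main:affine} are
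those given by the following construction.

\begin{defn}[Reflections and translations]\label{def:affine}
  Let $\Phi$ be a crystallographic root system, possibly reducible,
  that spans the Euclidean space $V=\R^n$. For $\alpha\in\Phi$ write
  $\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$, and let $L$ be
  the $\Z$-span of these \emph{coroots}. For any real number $k$, the
  reflection in the hyperplane $\langle x,\alpha\rangle=k$ is
  \begin{equation}\label{eq:refl}
    r_{\alpha,k}(x)=x+\bigl(k-\langle x,\alpha\rangle\bigr)\alpha^\vee
    =r_\alpha(x)+k\alpha^\vee,
  \end{equation}
  where $r_\alpha=r_{\alpha,0}$. The \emph{affine Coxeter group} $W$
  is generated by its set of reflections
  $R=\{r_{\alpha,k}\mid\alpha\in\Phi,\ k\in\Z\}$, and $\lr$ is word
  length with respect to $R$. The linear maps $r_\alpha$ generate a
  finite subgroup $W_0$. We write $t_\lambda$ for the translation
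  $x\mapsto x+\lambda$. Since $t_{\alpha^\vee}=r_{\alpha,1}r_\alpha$,
  the group $W$ contains $t_\lambda$ for every $\lambda\in L$.
\end{defn}

The only results we quote are the following, from Section~2.9 and
Theorem~1.12 of \cite{Humphreys90} respectively.

\begin{prop}[Standard facts]\label{prop:facts}
  Let $\Phi$, $L$ and $W_0$ be as above.
  \begin{enumerate}
  \item[(a)] The coroots of the $n$ simple roots
    $\beta_1,\ldots,\beta_n$ form a $\Z$-basis of $L$, and
    $\langle\lambda,\alpha\rangle\in\Z$ for all $\lambda\in L$ and
    $\alpha\in\Phi$.
  \item[(b)] The subgroup of $W_0$ fixing a subset of $V$ pointwise is
    generated by the reflections $r_\alpha$ that it contains.
  \end{enumerate}
\end{prop}

The next lemma is due to Carter \cite[Lemma~2]{Carter72}. To keep the
article self-contained we prove it, by a parity argument of the kind
used in \cite[Section~6]{BM15}.

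\begin{lem}[Spherical bound]\label{lem:spherical}
  Every $v\in W_0$ has $\lr(v)\leq n$.
\end{lem}

\begin{proof}
  If $v\neq1$, then by Proposition~\ref{prop:facts}(b) some $r_\alpha$
  fixes every vector in the fixed space $\Fix(v)$, so
  $\Fix(r_\alpha v)\supseteq\Fix(v)$. The inclusion is strict, because
  $r_\alpha v$ and $v$ have opposite determinants and an orthogonal
  map whose fixed space has codimension $d$ has determinant $(-1)^d$.
  After at most $n$ such steps we reach the identity.
\end{proof}

\section{Sliding hyperplanes}\label{sec:slide}

We now hold the roots of a factorization fixed and let the positions
of its hyperplanes vary.

\begin{defn}[Sliding]\label{def:slide}
  Let $\alpha_1,\ldots,\alpha_m$ be a list of roots, with repetition
  allowed. For $c=(c_1,\ldots,c_m)\in\R^m$ put
  \[
    w_c=r_{\alpha_1,c_1}\cdots r_{\alpha_m,c_m}
    \qquad\text{and}\qquad f(c)=w_c(0).
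  \]
  In general $w_c$ is only an isometry of $V$. When $c\in\Z^m$ it is a
  product of $m$ elements of $R$, and $c=0$ gives
  $w_0=r_{\alpha_1}\cdots r_{\alpha_m}\in W_0$.
\end{defn}

The expansion of $w_c$ used below is well known; see, for example,
\cite[Section~2]{Wegener20}.

\begin{lem}[Effect of sliding]\label{lem:slide}
  The map $f\colon\R^m\to V$ is linear, $w_c=t_{f(c)}w_0$ for all $c$,
  and
  \[
    f(\Z^m)=\Z\alpha_1^\vee+\cdots+\Z\alpha_m^\vee .
  \]
  In particular, the image of $f$ is the real span of
  $\alpha_1,\ldots,\alpha_m$.
\end{lem}

\begin{proof}
  Expanding the product with~\eqref{eq:refl} gives
  \[
    w_c(x)=w_0(x)+\sum_{i=1}^m
    c_i\,r_{\alpha_1}\cdots r_{\alpha_{i-1}}(\alpha_i^\vee),
  \]
  which proves the first two claims. If $x\in L$ then
  $\langle x,\alpha\rangle$ is an integer, so by~\eqref{eq:refl} the
  point $r_{\alpha,k}(x)$ runs through $x+\Z\alpha^\vee\subseteq L$ as
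  $k$ runs through $\Z$. Starting at the origin and choosing the
  integers $c_m,\ldots,c_1$ in turn, we therefore reach exactly the
  points of $\Z\alpha_m^\vee+\cdots+\Z\alpha_1^\vee$.
\end{proof}

\section{The two bounds}\label{sec:bounds}

For the upper bound we keep the plan of \cite[Proposition~4.1]{MP11}:
spend $n$ reflections on moving the origin and $n$ more inside $W_0$.

\begin{prop}[Upper bound]\label{prop:upper}
  Every $w\in W$ has $\lr(w)\leq 2n$.
\end{prop}

\begin{proof}
  Lemma~\ref{lem:slide}, applied to any reflection factorization of
  $w$, shows that $w\in t_\lambda W_0$ for some $\lambda\in L$.
  Applied to the simple roots, whose coroots generate $L$, it gives a
  product $u$ of $n$ elements of $R$ in the same coset. Then
  $u^{-1}w\in W_0$, so $\lr(w)\leq\lr(u)+\lr(u^{-1}w)\leq 2n$ by
  Lemma~\ref{lem:spherical}.
\end{proof}

As in \cite{MP11}, the bound is attained by translations in general
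position.

\begin{defn}[Generic vectors]\label{def:generic}
  A vector is \emph{generic} if it lies in no proper subspace of $V$
  spanned by roots. The lattice $L$ contains generic vectors. Indeed,
  there are finitely many such subspaces, and each contains
  $N\beta_1^\vee+N^2\beta_2^\vee+\cdots+N^n\beta_n^\vee$ for only
  finitely many integers $N$, because a nonzero linear functional
  sends this vector to a nonzero polynomial in $N$.
\end{defn}

The count in the next proof is a geometric form, for reflections, of
the argument behind Scott's inequality for linear maps whose product
is the identity \cite[Theorem~1]{Scott77}. We do not know of an
earlier application of that argument to Theorem~\ref{main:affine}.

\begin{prop}[Lower bound]\label{prop:lower}
  If $\lambda\in L$ is generic, then $\lr(t_\lambda)\geq 2n$.
\end{prop}

\begin{proof}
  Suppose $t_\lambda=r_{\alpha_1,a_1}\cdots r_{\alpha_m,a_m}$ and
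  apply Lemma~\ref{lem:slide} to these roots. Then $f(a)=\lambda$ and
  $w_0=1$, so every $w_c$ is the translation by $f(c)$. The image of
  $f$ is spanned by the $\alpha_i$ and contains the generic vector
  $\lambda$. Hence the $\alpha_i$ span $V$ and $f$ has rank $n$.

  For $x\in V$ let $h(x)=(\langle x,\alpha_1\rangle,\ldots,\langle
  x,\alpha_m\rangle)$. Every factor of the translation $w_{h(x)}$
  fixes $x$, so this translation is trivial and $f(h(x))=0$. The
  linear map $h\colon V\to\R^m$ is injective because the $\alpha_i$
  span $V$. Thus $\dim\ker f\geq n$, and
  $m=\operatorname{rank}f+\dim\ker f\geq 2n$.
\end{proof}

\renewcommand{\themainthm}{\ref{main:affine}}
\begin{mainthm}[Maximum reflection length]
  Let $W$ be an affine Coxeter group whose natural action on $\R^n$ is
  faithful and cocompact. Then $\lr(w)\leq 2n$ for all $w\in W$, and
  equality holds for some $w\in W$.
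\end{mainthm}

\begin{proof}
  The inequality is Proposition~\ref{prop:upper}. By
  Proposition~\ref{prop:lower}, equality holds for the translation by
  any generic vector in $L$.
\end{proof}

\begin{rem}[Earlier proofs]\label{rem:earlier}
  Both halves of the proof in \cite{MP11} rearrange factorizations by
  conjugating reflections past one another (Hurwitz moves). Its lower
  bound then projects to $W_0$ and uses Carter's theorem that a
  product of reflections with independent roots has minimum length.
  The proof also passes through the equality of three notions of
  dimension for a lattice vector. The treatment in \cite{LMPS19},
  which proves more, has the same rearrangement lemma and Carter's
  results among its tools, together with the theory of move-sets from
  \cite{BM15}. Of all this, only Lemma~\ref{lem:spherical} remains
  here, and only in the upper bound. The lower bound uses no
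  information about reflection length in $W_0$.
\end{rem}

\section{Arbitrary elements}\label{sec:arbitrary}

For $w\in W$, let $\dim(w)$ be the least dimension of a subspace that
is spanned by roots and contains $w(x)-x$ for all $x\in V$, and let
$e(w)$ be the codimension of the fixed space of the linear part of
$w$. The formula of \cite{LMPS19} reads $\lr(w)=2\dim(w)-e(w)$. The
count in Proposition~\ref{prop:lower} also gives one of its two
inequalities.

\begin{prop}[General lower bound]\label{prop:general}
  Every $w\in W$ has $\lr(w)\geq 2\dim(w)-e(w)$.
\end{prop}

\begin{proof}
  Suppose $w=r_{\alpha_1,a_1}\cdots r_{\alpha_m,a_m}$, define $w_c$,
  $f$ and $h$ as before, and let $j$ be the dimension of the span of
  the $\alpha_i$. This span contains every $w(x)-x$
  by~\eqref{eq:refl}, so $j\geq\dim(w)$. The map $f$ has rank $j$ and
  the kernel of $h$ has dimension $n-j$. If $x\in\Fix(w_0)$, then
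  $w_0$ and $w_{h(x)}=t_{f(h(x))}w_0$ both fix $x$, so $f(h(x))=0$.
  Therefore
  \[
    \dim\ker f\geq\dim h(\Fix(w_0))\geq(n-e(w))-(n-j)=j-e(w),
  \]
  and $m\geq 2j-e(w)\geq 2\dim(w)-e(w)$.
\end{proof}

\end{document}
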